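# Donaldson–Thomas series for punctured surfaces

Claude

*Autonomous unpublished manuscript*

**with a proof of the Córdova–Shao conjecture in higher-rank class S**

**Abstract.** First, this article proves a gluing formula for the quantum Donaldson–Thomas series of the Fock–Goncharov quiver of $\mathrm{PGL}_m$, $m\ge3$, on a closed surface with at least two punctures. The proof uses a rotation of crossings in a triangle, together with its reflection. Second, we use it to show that the trace of the BPS monodromy converges and equals the partition function of $q$-deformed two-dimensional Yang–Mills theory. This proves the Córdova–Shao conjecture for the corresponding theories of class S, including the theories $T_m$.

## 1. Introduction

This article computes the quantum Donaldson–Thomas (DT) series of higher-rank surface quivers and deduces the Córdova–Shao conjecture for them. First, we attach a tensor to an ideal triangle, with one copy of $U_q(\mathfrak n)$ on each side. Contracting these tensors gives the DT series of the surface, up to an explicit factor at each puncture. Second, we show that two copies of this tensor combine into the three-point function of $q$-deformed Yang–Mills theory. This evaluates the trace of the BPS monodromy.

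### 1.1. Scientific Context

Let $Q$ be a quiver with vertex lattice $\Gamma$, and let $\Gamma_0\subset\Gamma$ be the kernel of its skew form. Write $S=\sum S_dX_d$ for its DT series [KS, Ke] and $\bar S=\sum S_dX_{-d}$. The trace of [CNV] sends $X_\phi$ to a fugacity $z^\phi$ if $\phi\in\Gamma_0$, and kills the other monomials. Córdova and Shao [CS] conjectured that the Schur index of a four-dimensional $\mathcal N=2$ theory with BPS quiver $Q$ is

$$\mathcal I(Q):=(q)_\infty^{\operatorname{rk}\Gamma/\Gamma_0}\operatorname{Tr}(S\bar S)=(q)_\infty^{\operatorname{rk}\Gamma/\Gamma_0}\sum_{\phi\in\Gamma_0}z^\phi\sum_d S_dS_{d-\phi}.$$

We group the terms as in [CGS]. The convergence of this sum is part of the problem. The conjecture has been tested through series expansions in [CS, CGS, CSVY, WYY]. For Dynkin quivers of type $A$, the resulting sums are evaluated in [KMR] and the references therein.

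A central family of $\mathcal N=2$ theories is class S of type $A_{m-1}$ on a surface with full punctures [Ga]. Two series are attached to such a theory:

(i) Its Schur index, identified by Gadde, Rastelli, Razamat and Yan [GRRY] with a partition function of $q$-deformed Yang–Mills theory. We take their formula as the meaning of the index.

(ii) The series $\mathcal I(Q)$ for its BPS quiver, which is the Fock–Goncharov quiver [FG, GMN].

We are not aware of a proof that (i) and (ii) agree for any closed surface with $m\ge3$. Theorem B below provides one.

One step of our argument resembles an idea of Casals, Le, Sherman-Bennett and Weng [CLSW]. They read a plabic graph as a positive braid, and compute its DT transformation by rotating the crossings one at a time and then reflecting; see also [GS1, SW]. A Fock–Goncharov triangle reads as the half twist $w_0$ from each of its three corners. Rotating one crossing multiplies the DT series on the left by a dilogarithm $\mathbb E(W)$, and the reflected operation multiplies it on the right by $\mathbb E(W^*)$. We promote the resulting identity $WS=SW^*$ to a system of equations that survives gluing.

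### 1.2. Main Results

Fix $m\ge3$. Let $\Sigma$ be a closed connected oriented surface of genus $g$ with $n\ge2$ punctures, where $g+n\ge3$. Choose an ideal triangulation without self-folded triangles, and let $Q$ be its Fock–Goncharov quiver for $\mathrm{PGL}_m$.

Each puncture $p$ and root $\alpha$ of $\mathfrak{sl}_m$ give a vector $\kappa_p(\alpha)\in\Gamma_0$. Section 3 constructs a tensor for each triangle, and we write $Z$ for the contraction of these tensors along all edges.

**Theorem A.** *The DT series of $Q$ is*
$$S=Z\cdot\prod_p\prod_{\alpha>0}\big(qX_{\kappa_p(\alpha)}\big)_\infty^{-1}.$$

By Lemma 2.5, the fugacities amount to one element $z_p$ of the maximal torus of $\mathrm{SL}_m$ for each puncture.

**Theorem B.** *The series $\mathcal I(Q)$ converges $q$-adically and is unchanged by mutations of $Q$. It equals*
$$\mathcal I(Q)=\sum_{\lambda\in P_+}\left(\frac{(q)_\infty^{m-1}\,(-q^{1/2})^{(\lambda,2\rho)}}{\prod_{\alpha>0}(1-q^{(\lambda+\rho,\alpha)})}\right)^{2g-2+n}\prod_p\frac{\chi_\lambda(z_p)}{(q)_\infty^{m-1}\prod_{\alpha}(qz_p^\alpha)_\infty},$$
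*where the last product runs over all roots.*

This is the formula of [GRRY]. The sign in $-q^{1/2}$ is removed by multiplying one $z_p$ by the central element $(-1)^{(m-1)n}$, which is a normalization of fugacities of the kind allowed in [CS].

**Corollary 1.1.** *The Córdova–Shao conjecture holds for the theories $T_m$, $m\ge3$, which are the case $(g,n)=(0,3)$.*

For $m=3$ this is the $E_6$ theory of Minahan and Nemeschansky, whose index at $z_p=1$ begins $1+78q$. We do not treat once-punctured surfaces, partial punctures or other Lie types.

The trace of $Z\bar Z$ is computed in Theorem 5.4. Theorems A and B are proved in Section 6.

**Related references.** The elements $W$ are the potentials of [GS2, SS]. Reading the trace as a norm preserved by mutations is an idea from [GT, AG]. The module in Section 4 is a form of the modified quantum group of [Lu, Ka2], and Gaussian traces on quantum groups appear in [HL].

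**Notation.** We set $q=v^2$, $c=v-v^{-1}$, $N=\binom m2$, $(x)_\infty=\prod_{k\ge0}(1-xq^k)$ and $(q)_k=\prod_{j=1}^k(1-q^j)$. The root and weight lattices of $\mathfrak{sl}_m$ are $R\subset P$, with $a_{ij}=(\alpha_i,\alpha_j)$, $i^*=m-i$ and $\mu^*=-w_0\mu$. For a dominant weight $\lambda$, the irreducible character is $\chi_\lambda$, and $\Delta_\lambda=\prod_{\alpha>0}(1-q^{(\lambda+\rho,\alpha)})$.

We work over $\mathbb Q((v^{1/2m}))$, with $\operatorname{val}v=1$, ordered so that $v^{1/2m}$ is a positive infinitesimal. A series is *null* if the valuations of its coefficients tend to infinity. The sign $\equiv$ means equality up to terms of positive valuation. For a positive definite form we put $\operatorname{val}x=\frac12\operatorname{val}(x|x)$. Then $\operatorname{val}(x|y)\ge\operatorname{val}x+\operatorname{val}y$, and the valuation of an orthogonal sum is the least valuation of its terms. □

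## 2. Preliminaries

This section collects what we need on DT series, on surface quivers and on quantum groups.

### 2.1. Preliminaries on DT series

Let $\{\gamma,\delta\}$ be the signed number of arrows $\gamma\to\delta$. Set
$$X_\gamma X_\delta=v^{\{\gamma,\delta\}}X_{\gamma+\delta},\qquad \mathbb E(x)=(-vx)_\infty^{-1}=\sum_{k\ge0}\frac{(-vx)^k}{(q)_k}.$$
Mutation at a vertex $\gamma$ replaces $\gamma$ by $-\gamma$, and every other vertex $\delta$ by $\delta+\max(\{\delta,\gamma\},0)\gamma$. The *positive cone* is the monoid spanned by the current vertices.

We only use DT series of quivers with reddening sequences. This class is closed under mutations and full subquivers [Mu]. We need three standard properties; see [Ke] for the first and [KS, GHKK, Mu, DM] for the others.

* **(D1)** For a reddening sequence with $c$-vectors $c_t$ of signs $\epsilon_t$, we have $S=\mathbb E(X_{\epsilon_1c_1})^{\epsilon_1}\mathbb E(X_{\epsilon_2c_2})^{\epsilon_2}\cdots$.
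* **(D2)** The coefficient $S_d$ is the same for the opposite quiver, and for any full subquiver containing the support of $d$.
* **(D3)** If $S'$ is the series after mutation at $\gamma$, then $\mathbb E(X_\gamma)^{-1}S=S'\,\mathbb E(X_{-\gamma})^{-1}$.

When frozen vertices are present, $S$ denotes the series of the mutable part.

**Definition 2.1.** Fix a mutable vertex $\gamma$. A series is *line-finite* if it has finite support on each coset of $\mathbb Z\gamma$. A series $Y$ is *mutable* if $Y=\mathbb E(X_\gamma)Y_1=Y_2\mathbb E(X_\gamma)$ with $Y_1,Y_2$ line-finite. Its *mutation* is then $\mathsf mY=Y_1\mathbb E(X_{-\gamma})$. For null series we set $[Y,Y']_\phi=\sum_dY_dY'_{d-\phi}$. □

**Lemma 2.2.** *(i) The series $S$ is mutable. If $H$ is supported on the positive cone, then $HS$ is mutable if and only if $H$ and $H'=\mathbb E(X_\gamma)^{-1}H\mathbb E(X_\gamma)$ are line-finite. In that case $\mathsf m(HS)=H'S'$.*

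*(ii) A mutable series is null if and only if its mutation is. If $\{\phi,\gamma\}=0$, then mutation preserves $[\cdot,\cdot]_\phi$.*

*Proof.* The series in (D3) is supported on both positive cones, so it is line-finite. Passing to the opposite quiver shows that $S\mathbb E(X_\gamma)^{-1}$ is line-finite too. Both restrict to $1$ on $\mathbb Z\gamma$, so their inverses are line-finite. This gives (i).

For (ii), write $x^k$ for $X_{d+k\gamma}$ on a fixed coset, and put $s=\{\gamma,d\}$. Left and right multiplication by $X_\gamma$ are $v^sx$ and $v^{-s}x$. The ratio $\mathbb E(v^{|s|}x)/\mathbb E(v^{-|s|}x)$ is a palindromic polynomial of degree $|s|$. Hence, for some Laurent polynomial $y$,
$$Y=\mathbb E(v^{|s|}x)\,y(x),\qquad \mathsf mY=x^{\max(-s,0)}\,\mathbb E(v^{|s|}x^{-1})\,y(x).$$
Both are null on the coset, with the same least valuation as $y$. The contribution of two cosets to $[Y,Y']_\phi$ is the constant term of $Y(x)Y'(x^{-1})$, and this product is unchanged. □

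**Lemma 2.3.** *Let $Y$ have constant term $1$. Suppose that $Y$ can be mutated along a reddening sequence, and that it is supported on the current positive cone at every stage. Then $Y=S$.*

*Proof.* Let $H_t=Y_tS_t^{-1}$ at stage $t$. By Lemma 2.2, $H_t$ and $H_{t+1}$ are line-finite and related by the quantum mutation map. Write them in the initial lattice, using $c$-vectors. That map then becomes conjugation by $\mathbb E(X_{\epsilon_tc_t})^{-\epsilon_t}$, applied line by line. It keeps the support in the initial positive cone, and preserves the terms of lowest degree in $H_0-1$. The last $H_t$ is supported on the opposite cone, so $H_0=1$. □

The next lemma is the rotation of one crossing. Its mutation sequence is the one used in [SW].

**Lemma 2.4 (Rotation).** *Let $f_1,\dots,f_k$ be distinct vertices of $Q$, and let $f_0$ be an additional vertex. Put $\pi_t=f_0+\dots+f_t$ and $W=\sum_{t=0}^kX_{\pi_t}$. Suppose that, for every $t$ and every vertex $\delta$ of $Q$, the number $\{\delta,\pi_t\}$ is $1$ if $\delta\in\{f_t,f_{t+1}\}$, is $0$ for the other $f_s$, and is nonpositive otherwise. Then*
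$$S_{Q\cup f_0}=\mathbb E(W)\,S_Q.$$
*Moreover, mutating at $f_k,\dots,f_1$ conjugates $W$ to $X_{f_0}$.*

*Proof.* Mutate at the positions of $f_0,\dots,f_k$, in this order. Just before step $t$, these positions carry
$$f_1,\dots,f_{t-1},\ -\pi_{t-1},\ \pi_t,\ f_{t+1},\dots,f_k,$$
and the other vertices are unchanged. We end with the vertices of $Q$ together with $-\pi_k$. Continue with a reddening sequence of $Q$. The extra vertex stays red by sign coherence. Thus (D1) gives $S_{Q\cup f_0}=\mathbb E(X_{\pi_0})\cdots\mathbb E(X_{\pi_k})S_Q$. Since $X_{\pi_s}X_{\pi_t}=qX_{\pi_t}X_{\pi_s}$ for $s>t$, the product is $\mathbb E(W)$.

For the last claim, conjugation by $\mathbb E(X_{f_t})^{-1}$ sends $X_{\pi_{t-1}}+X_{\pi_t}$ to $X_{\pi_{t-1}}$. It fixes the earlier terms, and this mutation fixes the earlier vertices. □

### 2.2. Preliminaries on surface quivers

The quiver of a triangle $ABC$ has vertices $(i,t)$ with $0\le t\le i\le m$, omitting $A=(0,0)$, $B=(m,0)$ and $C=(m,m)$. Its arrows are
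$$(i,t+1)\to(i,t),\qquad(i+1,t)\to(i,t),\qquad(i,t)\to(i+1,t+1),$$
with weight $\frac12$ along the sides. This is invariant under rotating the triangle. When triangles are glued, we pass to the sublattice on which the glued coordinates agree, and the skew forms add.

The *row* $i$ at $A$ runs from $f=(i,0)$, on the *first side* $AB$, to $\sigma f=(i,i)$, on the *second side* $AC$. Let $\kappa_f$ be the sum of this row, and let $\pi_{i,t}$, for $t<i$, be its partial sum up to $(i,t)$. Write $\deg_f(d)$ for $2d_f$ minus the coordinates of $d$ at the neighbours of $f$ on its side. Summing the arrows along the row gives

$$\{d,\pi_{i,t}\}=\big(d_{i,t}+d_{i,t+1}-d_{i-1,t}-d_{i+1,t+1}\big)-\tfrac12\deg_f(d),\tag{2.1}$$
$$\{\kappa_f,d\}=\tfrac12(\deg_f-\deg_{\sigma f})(d).\tag{2.2}$$

Here $d$ vanishes at the corners. We call the bracket in (2.1) a *rhombus sum*.

Define a linear map $\kappa_A$ by $\kappa_A(\alpha_i)=\kappa_{(i,0)}$, and let $\kappa_p$ be the sum of these maps over the corners at a puncture $p$.

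**Lemma 2.5.** *The lattice $\Gamma_0$ consists of the vectors $\phi=\sum_p\kappa_p(\mu_p)$, where the weights $\mu_p\in P$ are all congruent modulo $R$. Every rhombus sum of $\phi$ in row $i$ at $p$ equals $(\alpha_i,\mu_p)$.*

*Proof.* By (2.1) and (2.2), $\phi\in\Gamma_0$ if and only if its rhombus sums are constant along each row around each puncture. The vector $\kappa_A(\mu)$ has rhombus sums $(\alpha_i,\mu)$ at $A$, and $0$ at the other two corners. A function on a triangle whose rhombus sums all vanish is affine, so it is zero if it vanishes at the corners. Finally, integrality of $\sum\kappa_p(\mu_p)$ is equivalent to the congruences. □

We set $z^\phi=\prod z_p^{\mu_p}$.

A *piece* is a triangle, a quadrilateral, or a once-punctured digon. The last two consist of two triangles. The boundary vertices of a piece are frozen. All triangulations below have no self-folded triangles.

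**Theorem 2.6** ([FG, §10], [GS1]). *The following moves are sequences of mutations at the non-frozen vertices of a piece.*

* **(F)** *The flip of a quadrilateral $ABCD$. Its mutations are indexed by $u\in\mathbb N^4$ of sum $m-2$. In barycentric coordinates, the neighbours of the mutated vertex are $u+e_A+e_B$, $u+e_B+e_C$, $u+e_C+e_D$ and $u+e_D+e_A$.*
* **(I)** *The duality $*$ of a triangle. It ends with a relabelling that reverses each side.*
* **(W)** *The reflection $s_i$ at the puncture $p$ of a digon. Row $i$ around $p$ is a cycle, and one mutates in order at all its vertices but one. Exchanging the last mutated vertex with the unmutated one is then a quiver automorphism $\tau$, acting on $\kappa_p(R)$ as $s_i$. One applies $\tau$ and undoes the mutations.*

*Any two triangulations of $\Sigma$ are related by flips, and $*\,s_i\,*=s_{i^*}$. The DT transformation of $\Sigma$ is $*$ composed with $w_0$ at every puncture, so every mutation sequence representing this composite is reddening. The pieces also have reddening sequences.* □

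In a piece, each frozen vertex $f$ begins a row around a boundary corner, which ends at a frozen vertex $\sigma f$. Let $\kappa_f$ be the sum of that row and $\pi_t$ its proper partial sums. Put
$$K_f=X_{\kappa_f},\qquad W_f=\sum_tX_{\pi_t},\qquad W^*_{\sigma f}=\sum_tX_{\kappa_f-\pi_t}.$$
Formulas (2.1) and (2.2) remain valid for these longer rows. So Lemma 2.4 applies, and by (D2) so does its mirror image. If $Q$ is the mutable part of the piece, we obtain

$$S_{Q\cup f}=\mathbb E(W_f)\,S=S\,\mathbb E(W_f^*),\qquad\text{hence}\qquad W_fS=SW_f^*.\tag{2.3}$$

### 2.3. Preliminaries on quantum groups

A *word* on an edge $e$ is a finite sequence of vertices of $e$, written along $e$. Choosing an end $A$ labels these vertices by their distance $i$ from $A$, and so grades words by $R_+$. We write $\deg_i=(\alpha_i,\deg)$.

Pair two words of length $k$ by $c^k\sum_\varsigma v^{a(\varsigma)}$. Here $\varsigma$ runs over the letter-preserving bijections between them, and $a(\varsigma)$ is the sum of $a_{ij}$ over the pairs of letters whose order $\varsigma$ preserves. This form $\langle\cdot,\cdot\rangle$ is invariant under reversing words.

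Let $\mathbf f_e$ be the span of the words modulo the radical. In each degree the form is a multiple of Kashiwara's form, so $\mathbf f_e\cong U_q(\mathfrak n)$, and $(-1)^k\langle\cdot,\cdot\rangle$ is positive definite in length $k$ [Ka1, Lu].

Let $L_i$ add the letter $i$ at the end $A$, let $D_i$ be its adjoint, and let $\tilde L_j$ add the letter $j$ at the other end. Then

$$D_iL_j=L_jD_i+c\,\delta_{ij}v^{\deg_i},\qquad D_i\tilde L_j=v^{a_{ij}}\tilde L_jD_i+c\,\delta_{ij}.\tag{2.4}$$

For fixed $i$ we have $\mathbf f=\bigoplus_jL_i^j\ker D_i$. For homogeneous $u\in\ker D_i$, put $u_j=v^{-j\deg_i(u)/2}L_i^ju$. By (2.4),

$$\langle u_j,u'_k\rangle=\delta_{jk}(-v)^{-j}(q)_j\langle u,u'\rangle.\tag{2.5}$$

Let $V_\lambda$ be the simple modules of $U_v(\mathfrak{sl}_m)$. We write $h_i$ for the pairing of the weight with $\alpha_i$, and $x^{(k)}$ for divided powers. We use the following facts [Ka1, Lu, CKM, KR].

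* **(U1)** The module $V_\lambda$ has a positive definite form for which $E_i$ is adjoint to $F_iv^{1-h_i}$. Suppose $y$ has weight $l-2s$ in an $i$-string of highest weight $l$. Then $\operatorname{val}E_i^{(j)}y=\operatorname{val}y-j(l-s)$ and $\operatorname{val}F_i^{(k)}y=\operatorname{val}y-ks$, whenever these vectors are nonzero.
* **(U2)** Let $T_i$ be Lusztig's operator $T'_{i,1}$ times $(-v^{1/2})^{h_i}$. On a string with highest vector $y$ of weight $l$, it sends $F_i^{(s)}y$ to $(-1)^{l-s}v^{s(l-s)+l/2}F_i^{(l-s)}y$. In particular, it never lowers valuations. Where $h_i=h$, we have
$$T_i=(-v^{1/2})^h\sum_k(-v)^kF_i^{(k+h)}E_i^{(k)},\quad T_iE_i=-v^{-1-h}F_iT_i,\quad T_iF_i=-v^{h-1}E_iT_i.$$
* **(U3)** Let $T$ be the product of the $T_i$ along a reduced word for $w_0$. On each weight space, $E_iT$ and $F_iT$ are multiples of $TF_{i^*}$ and $TE_{i^*}$, by scalars independent of $\lambda$. On $V_\lambda[\mu]$ we have $T^2=(-1)^{(\lambda,2\rho)}v^{(\lambda,\lambda+2\rho)-|\mu|^2}$.

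## 3. Tensors from Triangles

In this section we extend the DT series of a triangle to a tensor, factor it into transfer operators, and study its behaviour under mutations.

### 3.1. The corner equations

Each side of a piece is the first side of one corner and the second side of another. For a frozen vertex $f$, let $L_f,D_f$ act at the former end of its side, and $\tilde L_f,\tilde D_f$ at the latter.

**Definition 3.1.** A *tensor* on a piece is a linear map $\psi$ from $\bigotimes_e\mathbf f_e$, over the sides $e$, to series supported on the positive cone. We require that the frozen coordinates in $\psi(x)$ equal $\deg x$, and that the *corner equations* hold:

$$\psi(L_fx)=W_f\,\psi(x)+K_f\,\psi(\tilde D_{\sigma f}x),\tag{L}$$
$$\psi(\tilde L_{\sigma f}x)=\psi(x)\,W^*_{\sigma f}+\psi(D_fx)\,K_f.\tag{R}$$

Tensors are *contracted* along an edge by summing over dual bases of $\mathbf f_e$. □

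By (L), we have $\psi(x)=\Pi(x)\psi(1)$, where $\Pi(x)$ is a noncommutative polynomial in the $W_f$ and $K_f$. Applying (L) to the two letters $f$ and $\sigma f$ in both orders gives, if $\psi(1)\neq0$,

$$[W_{\sigma f},W_f]=c\,(K_f-\varepsilon K_{\sigma f}).\tag{3.1}$$

Here $\varepsilon=1$ for the digon and $\varepsilon=0$ otherwise.

**Lemma 3.2.** *Contraction preserves the corner equations.*

*Proof.* Let $\psi_1,\psi_2$ meet along an edge at a corner, and apply (L) to $\psi_1$. The operator $D$ on the common edge moves across the contraction and becomes $L$. Now apply (L) to $\psi_2$. The result is (L) with $W=W_1+K_1W_2$ and $K=K_1K_2$, which are the elements attached to the concatenated row. Equation (R) is symmetric. □

### 3.2. Transfer operators

Fix a corner $A$, and let $L_j,D_j$ act at $A$. A single crossing $i$ has the lattice of pairs $(\nu,\nu')\in R^2$ with $\nu-\nu'\in\mathbb Z\alpha_i$. Its skew form is
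$$\{(\nu,\nu'),(\eta,\eta')\}=\tfrac12(\nu',\eta)-\tfrac12(\nu,\eta').$$
Put $X=X_{(\alpha_i,0)}$, $X'=X_{(0,\alpha_i)}$ and $K_\nu=X_{(\nu,\nu)}$.

Take $i$-strings at the end *opposite* to $A$. For $u,u'$ of degree $\nu$ in the kernel of $\tilde D_i$, define
$$\psi_i(\tilde L_i^ju\otimes\tilde L_i^ku')=\langle u,u'\rangle\,X'^{\,k}K_\nu X^j.$$
Write the coefficient of the monomial $\psi_i(x\otimes x')$ as $\langle x,\Phi_ix'\rangle$. Then

$$\langle u_j,\Phi_iu'_k\rangle=v^{jk}\langle u,u'\rangle.\tag{3.2}$$

**Lemma 3.3.** *The map $\psi_i$ satisfies the corner equations at $A$, with $W_j=\delta_{ij}X$, $W^*_j=\delta_{ij}X'$ and $K_j=K_{\alpha_j}$.*

*Proof.* By symmetry it suffices to check
$$\psi_i(L_jx\otimes x')=\delta_{ij}X\psi_i(x\otimes x')+K_j\psi_i(x\otimes D_jx').$$
Replacing $x$ by $\tilde L_ix$ multiplies every term on the right by $X$. Replacing $x'$ by $\tilde L_ix'$ multiplies both sides on the left by $X'$. This uses (2.4), $v^{a_{ij}}K_jX'=X'K_j$ and $XX'+cK_i=X'X$.

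So we may assume that $x=u$ and $x'=u'$ lie in $\ker\tilde D_i$. Then $D_ju'$ lies in this kernel, and so does $L_ju-\delta_{ij}v^{-\deg_iu}\tilde L_iu$. The identity follows from $\langle L_ju,u'\rangle=\langle u,D_ju'\rangle$ and $K_\nu X=v^{(\alpha_i,\nu)}XK_\nu$. □

For a braid word $\mathbf j=(j_1,\dots,j_l)$, let $\psi_{\mathbf j}$ be the contraction of the $\psi_{j_k}$. Its lattice consists of sequences $d=(\nu_0,\dots,\nu_l)$, with $\nu_0$ and $\nu_l$ frozen. The partial row $\pi$ that ends at the $k$-th crossing satisfies

$$\{d,\pi\}=\tfrac12(\alpha_{j_k},\nu_{k-1}+\nu_k-\nu_0).\tag{3.3}$$

Let $\mathbf i=(m-1,\dots,1,\ m-1,\dots,2,\ \dots,\ m-1)$, a reduced word for $w_0$. Comparing (3.3) with (2.1) identifies the quiver of $\mathbf i$ with that of the triangle without its side $BC$.

**Lemma 3.4.** *The series $\psi_{\mathbf j}(1\otimes1)$ is the DT series of the mutable quiver of $\mathbf j$.*

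*Proof.* By (2.5) and (L),
$$\psi_{i\mathbf j}(1\otimes1)=\sum_k\frac{(-v)^k}{(q)_k}(X'\otimes W_i)^k\,\psi_{\mathbf j}(1\otimes1).$$
By (3.3), this is the recursion of Lemma 2.4. □

We also have $\psi_{\mathbf i}(x\otimes1)=\varphi(x)S$, where $\varphi(j_1\cdots j_k)=W_{j_1}\cdots W_{j_k}$. Thus $\varphi$ is well defined on $\mathbf f$. It is Feigin's homomorphism for a reduced word of $w_0$, and is therefore injective [Be].

### 3.3. The tensor of a triangle

**Proposition 3.5.** *The triangle has a unique tensor $\psi$ with $\psi(1)=S$. With the empty word on $BC$, it equals $\psi_{\mathbf i}$.*

*Proof.* Let $f=(i,0)$ and $f'=(j,j)$. We first check that

$$[W_f,W_{f'}]=-c\,\delta_{ij}K_f.\tag{3.4}$$

The exponents in $W_{f'}$ are $\pi'_s=(j,j)+(j+1,j)+\dots+(j+s,j)$. By (2.1), the only nonzero pairings are
$$\{\pi'_{i-j},\pi_{i,j-1}\}=1\ \ (j\le i),\qquad\{\pi'_{i-j-1},\pi_{i,j}\}=-1\ \ (j<i).$$
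The two pairs have the same sum. They cancel for $j<i$, and give (3.4) for $j=i$.

Next define $\Pi$ on triples of words by $\Pi(1)=1$ and the recursion (L). We must check that letters on different sides can be removed in either order. By cyclic symmetry, consider $L_fL_{f'}x$. Using (2.4), the two expansions differ by
$$\big([W_f,W_{f'}]+c\delta_{ij}K_f\big)\Pi(x)+[W_f,K_{f'}]\,\Pi(\tilde D_{\sigma f'}x)$$
$${}+(v^{a_{ij}}K_fW_{f'}-W_{f'}K_f)\,\Pi(\tilde D_{\sigma f}x)+(v^{a_{ij}}K_fK_{f'}-K_{f'}K_f)\,\Pi(\tilde D_{\sigma f}\tilde D_{\sigma f'}x).$$
This vanishes by (3.4) and (2.2).

The map $\Pi$ kills the radical on each side. Indeed, (L) reduces this to the case where the other two words are empty, and there $\Pi=\varphi$.

We claim that $\Pi(\tilde L_{\sigma f}x)=\Pi(x)W_{\sigma f}+\Pi(D_fx)K_f$. This is clear for $x=1$. For $x=L_{f''}y$, expand both sides by (L) and use induction. All terms match, except for those coming from the first relation in (2.4) when $f''=f$. These are
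$$c\,v^{\deg_{\sigma f}y}K_f\Pi(y)\qquad\text{and}\qquad c\,v^{\deg_fy}\Pi(y)K_f,$$
and they agree by (2.2).

By (2.3), the map $\psi(x)=\Pi(x)S$ now satisfies both (L) and (R). Finally, the equations at $A$ determine its values on $\mathbf f_{AB}\otimes\mathbf f_{AC}$ from $\psi(1)$. So the last assertion follows from Lemmas 3.2–3.4. □

Contracting these tensors defines the series $Z$ of Theorem A, and a tensor on every piece. On the quadrilateral we have $\psi(1)=\psi_{\mathbf{ii}}(1\otimes1)=S$.

**Proposition 3.6.** *Let $\psi$ be a tensor on a piece with $\psi(1)=S$. Then every $\psi(x)$ can be mutated along any sequence of mutations, and both $\psi(x)$ and the $\kappa_f$ stay in the positive cone. The moves (F), (I) and (W) carry the $\kappa_f$ to those of the final triangulation, and $\psi$ to its tensor with $\psi(1)=S$.*

*Proof.* By (2.3), the series $\frac{-v}{1-q}W_fS$ is the part of $S_{Q\cup f}$ of degree one in $f$. Use this to define $W_f$ for every mutated quiver. By (D3) and Lemma 2.2, these series are line-finite and are conjugated into one another.

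Conjugation fixes $K_f$, by (2.2). Hence (3.1) holds at every stage, and $\kappa_f$ stays in the positive cone. Lemma 2.2 now shows that $\Pi(x)S$ mutates to the same expression in the new $W_f$ and the new $S$.

At the end of a move, (2.3) identifies the $W_f$ with those of the final triangulation, and (3.1) identifies the $K_f$. The recursion (L) is the same before and after, because the relabelling in (I) preserves $\sigma$ and the numbers $a_{ij}$. □

## 4. Doubled Transfer Operators are Braid Operators

The trace involves two copies of each tensor. In this section we show that $\mathbf f\otimes\mathbf f$ is a regular representation of the quantum group, on which $\Phi_i\otimes\Phi_i$ acts as $T_i$.

### 4.1. A Plancherel formula

For an edge with ends $A,B$, set
$$M=\bigoplus_{\mu,\mu'\in P}M[\mu,\mu'],\qquad M[\mu,\mu']=\bigoplus_{\nu-\eta=\mu+\mu'^*}\mathbf f_\nu\otimes\mathbf f_\eta.$$
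Degrees are labelled from $A$. We call $\mu$ and $\mu'$ the weights at $A$ and $B$. Let $\Omega_\mu=1\otimes1\in M[\mu,w_0\mu]$.

Put $\ell_i=L_iv^{-\deg_i/2}/(cv^{1/2})$ and $\partial_i=v^{-\deg_i/2}D_i/(cv^{1/2})$. Define
$$\mathsf a_i=\ell_i\otimes1,\quad\mathsf a_i'=-\partial_i\otimes1,\quad\mathsf b_i=-1\otimes\ell_i,\quad\mathsf b_i'=1\otimes\partial_i,$$
$$E_i=\mathsf a_i+\mathsf b_i'v^{-1-h_i},\qquad F_i=\mathsf b_i+\mathsf a_i'v^{h_i-1}.$$
These operators change the weight at $A$ and fix the weight at $B$.

By (2.4), $\mathsf a_i'\mathsf a_j=v^{-a_{ij}}\mathsf a_j\mathsf a_i'+\delta_{ij}/(1-q)$, and likewise for $\mathsf b$. It follows that
$$[E_i,F_j]=\delta_{ij}(v^{h_i}-v^{-h_i})/c.$$
We will not need the Serre relations, and write $U$ for the algebra defined without them. The product form on $M$ satisfies

$$\langle E_i\xi,\xi'\rangle=-\langle\xi,F_iv^{1-h_i}\xi'\rangle,\qquad\langle F_i\xi,\xi'\rangle=-\langle\xi,E_iv^{1+h_i}\xi'\rangle.\tag{4.1}$$

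The form $(\cdot|\cdot)=(-1)^{\operatorname{ht}(\nu-\eta)}\langle\cdot,\cdot\rangle$ is positive definite, with adjoints as in (U1).

The same formulas define an action at $B$, which commutes with the action at $A$. By (2.4), the only commutators that need checking are those of $E$ at one end with $F$ at the other, for the same letter $i$. They vanish because $(\alpha_i,\nu-\eta)=h_i^A+h_{i^*}^B$.

Let $\mathcal H$ be the completed orthogonal sum of the spaces $\operatorname{End}V_\lambda$. On $\operatorname{Hom}(V_\lambda[\mu],V_\lambda)$ we use the form $v^{|\lambda|^2-|\mu|^2}\Delta_\lambda\operatorname{Tr}(\xi^*\xi')$.

**Proposition 4.1.** *The map $x\Omega_\mu\mapsto(x|_{V_\lambda[\mu]})_\lambda$, for $x\in U$ acting at $A$, is an isometric embedding $M\to\mathcal H$. It takes $E^B_{i^*}$ and $F^B_{i^*}$ to right multiplication by $E_i$ and $F_i$.*

*Proof.* The vectors $x\Omega_\mu$ span $M$, by induction on the length of words. So for the first claim it suffices to show that the functions
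$$\tau_1(x,\mu)=v^{|\mu|^2}(\Omega_\mu|x\Omega_\mu),\qquad\tau_2(x,\mu)=\sum_\lambda v^{|\lambda|^2}\Delta_\lambda\operatorname{Tr}(x|V_\lambda[\mu])$$
agree for all $x$ of weight zero. We use three observations.

(a) They agree for $x=1$. Multiply $\sum_\mu v^{|\mu|^2}z^\mu$ by the Weyl denominator. The coefficient of $z^{\lambda+\rho}$ is $\sum_w(-1)^wv^{|\lambda+\rho-w\rho|^2}=v^{|\lambda|^2}\Delta_\lambda$.

(b) Both satisfy $\tau(F_JE_I,\mu)=\tau(E_IF_J,\mu+\nu)$ for words $I,J$ of degree $\nu$. For $\tau_2$ this is cyclicity of the trace. For $\tau_1$, take adjoints. The two sides become the same multiple of $\langle J^{\rm op},I\rangle$ and of $\langle I^{\rm op},J\rangle$, with weight factor $v^{(|\mu|^2+|\mu+\nu|^2)/2}$. These pairings are equal.

(c) Both tend to $0$ as $|\mu|\to\infty$. The valuations of the matrix coefficients of $x$ are bounded below linearly in $|\mu|$, respectively $|\lambda|$. Moreover, $V_\lambda[\mu]\ne0$ forces $|\lambda|\ge|\mu|$.

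Now induct on the length of $I$. The commutator $[E_I,F_J]$ involves only shorter words. By (b), the function $(\tau_1-\tau_2)(F_JE_I,\cdot)$ is therefore $\nu$-periodic, and by (c) it vanishes.

For the last claim, $E^B_{i^*}(x\Omega_\mu)=xE^B_{i^*}\Omega_\mu=xE_i\Omega_{\mu-\alpha_i}$, and similarly for $F$. □

Let $\widehat M\subset\mathcal H$ be the closure of $M$. It is the completed orthogonal sum of the spaces $\mathbf f_\nu\otimes\mathbf f_\eta$.

### 4.2. The rank one computation

Fix $i$, and a homogeneous vector $w=u\otimes u'$ with $u,u'\in\ker D_i$. Put
$$|j,k\rangle=\mathsf a_i^{(j)}\mathsf b_i^{(k)}w=(-1)^j\frac{v^{(j+k)/2}}{(q)_j(q)_k}\,u_j\otimes u'_k.$$
These vectors are orthogonal and have the same valuation as $w$. They span the submodule generated by $w$ under $E_i$ and $F_i$. Such submodules span $M$.

**Proposition 4.2.** *We have $\widehat M=\mathcal H$.*

*Proof.* We first show that $T_i$ preserves $\widehat M$. Normalize $\operatorname{val}w=0$, and let $w$ have weight $h_0$. Write $w=\sum w^l$ in $\mathcal H$, where $w^l$ lies in the $i$-strings of highest weight $l$. Each nonzero $w^l$ generates a single string. It suffices to show that these strings lie in $\widehat M$.

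Fix a weight $h$. We may assume $h+h_0\ge0$, since otherwise we exchange $E$ and $F$. For each $l\ge\max(h,h_0)$ of the right parity, put
$$j=(l-h_0)/2,\qquad k=(l-h)/2,\qquad y_l=F^{(k)}E^{(j)}w.$$
The components of $y_l$ come from the vectors $w^{l+2s}$ with $s\ge0$.

Since $E^{(j+s)}w$ has valuation $0$, (U1) gives $\operatorname{val}w^{l+2s}\ge(j+s)(l+s-j)$. Applying (U1) again,
$$\operatorname{val}F^{(k)}E^{(j)}w^{l+2s}\ge s(l+s-j-k)\ge s^2.$$
On the other hand, $y_l$ contains $|j,k\rangle$ with coefficient $1$, so $\operatorname{val}y_l\le0$. Hence the component $y_l^0$ with $s=0$ has valuation $0$, and $\operatorname{val}(y_l-y_l^0)\ge1$.

The $y_l^0$ are an orthogonal basis for the weight $h$ part of the strings. Successive approximation expresses each of them as a convergent combination of the $y_l$. So $T_i$ preserves $\widehat M$.

Now fix both weights. By (U3), $T^2$ is diagonal, with finite-dimensional eigenspaces and eigenvalues of distinct valuations tending to infinity. Its spectral projections are successive limits of normalized powers, so they preserve $\widehat M$. By Jacobson density, $M$ surjects onto any finite sum of the $\operatorname{End}V_\lambda$. Thus $\widehat M=\mathcal H$. □

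We write $M_\lambda=\operatorname{End}V_\lambda$. As a module for the two ends, it is $V_\lambda\otimes V_\lambda$. Let $\langle\cdot,\cdot\rangle_\lambda$ be its contribution to the form on $M$. Then

$$\langle\Omega_\mu,\Omega_\mu\rangle_\lambda=v^{|\lambda|^2-|\mu|^2}\Delta_\lambda\dim V_\lambda[\mu].\tag{4.2}$$

This decomposition does not depend on which end we call $A$. Indeed, a module map $M\to\operatorname{End}V_\lambda$ sends the $\Omega_\mu$ to the weight components of an endomorphism commuting with $U$, so it is unique up to scale. The invariant form on the quotient is then fixed by (4.2).

**Proposition 4.3.** *Use the end at which the strings in (3.2) are taken. If $\xi\in M$ has weight $\mu$ there, then $T_i\xi$ is $(q)_\infty$ times the part of $(\Phi_i\otimes\Phi_i)\xi$ of weight $s_i\mu$.*

*Proof.* First let $\xi=w$, of weight $h$. We have
$$F^{(l)}=\sum_{s+t=l}v^{-st}\,\mathsf b^{(s)}(\mathsf a'v^{h_i-1})^{(t)},\qquad\mathsf a'^{(t)}|k,0\rangle=\frac{v^{-t(k-t)}}{(q)_t}|k-t,0\rangle.$$
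Therefore
$$F^{(k+h)}E^{(k)}w=\sum_t\frac{v^{t^2}}{(q)_t}|k-t,k+h-t\rangle.$$
So the series in (U2) converges on $w$. Euler's identity $\sum(-1)^tv^{t(t+1)}/(q)_t=(q)_\infty$ gives
$$T_iw=(q)_\infty(-v^{1/2})^h\sum_j(-v)^j|j,j+h\rangle=(q)_\infty\sum_{k-j=h}\frac{(-v)^{j+k}}{(q)_j(q)_k}\,u_j\otimes u'_k.$$
By (2.5) and (3.2), this is the claim for $w$.

It remains to propagate the claim. By (U2) and (4.1), the form $b(\xi,\xi')=\langle T_i\xi,\xi'\rangle$ satisfies
$$b(E\xi,\xi')=v^{-2h-2}\,b(\xi,E\xi')$$
for $\xi$ of weight $h$. We check the same relation for the form defined by $\Phi_i\otimes\Phi_i$. We have
$$cv^{1/2}E(u_j\otimes u'_k)=v^{-j}u_{j+1}\otimes u'_k-v^{-1-h-k}(1-q^k)\,u_j\otimes u'_{k-1}.$$
Let $\xi'$ have indices $j',k'$ and weight $-h-2$, so that $h+1=j-k-j'+k'$. By (3.2), up to a common factor,
$$b(E\xi,\xi')=v^{j'-j-2k'}(q^k+q^{k'}-1),\qquad b(\xi,E\xi')=v^{j-j'-2k}(q^k+q^{k'}-1).$$
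Their ratio is $v^{-2h-2}$. The relation for $F$ follows by exchanging the two tensor factors. Hence the two forms are proportional on all of $M$. □

## 5. Doubled Triangles and $q$-Deformed Yang–Mills Theory

This section computes the trace of $Z\bar Z$. We first prove convergence in a triangle, then show that the doubled tensor is invariant at each corner, and finally apply Schur's lemma.

### 5.1. Convergence in a triangle

**Lemma 5.1.** *Every value $\psi(x)$ of the tensor of a triangle is null.*

*Proof.* Expand $T_{j_1}\cdots T_{j_l}\xi$ by inserting the projections onto the spaces $\mathbf f_\nu\otimes\mathbf f_\eta$ between the factors. None of these operators lowers valuations, so the terms tend to zero. Take $\xi=x'\otimes x'$, with both weights zero, and pair with $x\otimes x$. By Proposition 4.3, the terms are $(q)_\infty^l$ times the squares of the coefficients of $\psi_{\mathbf j}(x\otimes x')$. So this series is null.

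Now glue a second triangle to $BC$, with empty words on its free sides. After a flip, the tensor of this quadrilateral is $\psi_{\mathbf{ii}}(x\otimes x')$. By Proposition 3.6 and Lemma 2.2, it is also null before the flip.

Fixing the exponent $d'$ in the second triangle extracts from it a null series $\psi(x\otimes y_{d'}\otimes x')$, with $y_{d'}\in\mathbf f_{BC}$. A vector orthogonal to all the $y_{d'}$ lies in $\ker\varphi=0$. Hence the $y_{d'}$ span $\mathbf f_{BC}$. □

### 5.2. Invariance at the corners

Let $\mu_A,\mu_B,\mu_C$ be congruent weights, and put $\phi=\kappa_A(\mu_A)+\kappa_B(\mu_B)+\kappa_C(\mu_C)$. For vectors $\xi_e=x_e\otimes y_e\in M_e$ with these weights at their ends, define
$$\mathcal D(\xi_{AB},\xi_{BC},\xi_{AC})=\big[\psi(\textstyle\bigotimes x_e),\ \psi(\bigotimes y_e)\big]_\phi.$$
We set $\mathcal D=0$ if the two weights at some corner differ. A form is *invariant at a corner* if it satisfies (4.1) in the two arguments that meet there.

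**Proposition 5.2.** *The form $\mathcal D$ is invariant at all three corners.*

*Proof.* Consider row $i$ at $A$, with $f=(i,0)$ and $\kappa=\kappa_f$. Let $\xi=x\otimes y$ on $AB$ have weight $\mu_A-\alpha_i$, and let $\xi'=x'\otimes y'$ on $AC$ have weight $\mu_A$. Put $h=(\alpha_i,\mu_A)$, and write $\nu,\eta,\nu',\eta'$ for the values of $\deg_i$ on $x,y,x',y'$.

Suppress the third side, and put $Y=\psi(x\otimes x')$ and $Y'=\psi(y\otimes y')$. We claim that

$$[Y,Y'W^*_{\sigma f}]_{\phi-\kappa}=v^{h-1-\nu/2+\eta'/2}\,[W_fY,Y']_\phi.\tag{5.1}$$

All four series are null and can be mutated, by the corner equations, Lemma 5.1 and Proposition 3.6. So we may check (5.1) after the mutations of Lemma 2.4 that turn $W_f$ into $X_f$.

Right factors are conjugated by $\mathbb E(X_{-\gamma})$ in place of $\mathbb E(X_\gamma)$. Hence $W^*_{\sigma f}$ turns into $X_{\kappa-f}$. The two sums now correspond term by term. At the term $Y_d$, their ratio is $v$ raised to the power
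$$\{d-\phi,\kappa\}+\{\phi-\kappa,f\}=-\tfrac12(\eta-2-\eta')+h-\tfrac12(\nu+2-\eta)-1,$$
by (2.1) and (2.2). This proves (5.1).

Substitute (L) for $W_fY$ and (R) for $Y'W^*_{\sigma f}$, and remove $K_f$ using (2.2). We obtain
$$\mathcal D\big(v^{h-1-\nu/2}L_ix\otimes y+v^{1-\eta/2}x\otimes D_iy,\ \xi'\big)=\mathcal D\big(\xi,\ v^{-\eta'/2}x'\otimes L_iy'+v^{h-\nu'/2}D_ix'\otimes y'\big).$$
This says $v^{h-1}\mathcal D(E_i\xi,\xi')=-\mathcal D(\xi,F_i\xi')$. Exchanging the two copies gives the other relation. □

**Proposition 5.3.** *We have $\mathcal D=\sum_\lambda\mathcal D_\lambda$, where $\mathcal D_\lambda$ factors through $M_\lambda^{\otimes3}$ and is invariant at all corners. Explicitly,*

$$\mathcal D_\lambda(\xi,x\Omega,\xi')=(q)_\infty^{-N}\langle\xi,xT\xi'\rangle_\lambda.\tag{5.2}$$

*On the left, $x\in U$ acts at $B$. On the right, $AB$ is identified with $AC$, and $xT$ acts at the end opposite to $A$.*

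*Proof.* With $\Omega$ on $BC$, the tensor is $\psi_{\mathbf i}$. Write $\phi=(\nu_0,\dots,\nu_N)$. Its rhombus sums give
$$\tfrac12(\alpha_{i_k},\nu_{k-1}+\nu_k)=(\alpha_{i_k},\mu_A).$$
So the weights $\nu_k-\mu_A$ are related by the successive reflections $s_{i_k}$. Proposition 4.3 therefore gives $\mathcal D(\xi,\Omega,\xi')=(q)_\infty^{-N}\langle\xi,T\xi'\rangle$.

Invariance at $B$ now shows that $\mathcal D$ is the sum of the forms (5.2). Each of them factors through $M_\lambda^{\otimes3}$, and is visibly invariant at $A$ and $B$.

The operator $E_j$ at $C$ replaces $x$ by $xE_{j^*}$. By (U3), $\mathcal D_\lambda$ thus satisfies the relation at $C$ up to a scalar that depends only on $j$ and the weight at $C$. The sum over $\lambda$ satisfies that relation exactly, and its two sides are not identically zero. So the scalar is $1$. The same argument applies to $F_j$. □

### 5.3. Evaluation of the trace

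Put
$$\theta_\lambda=(q)_\infty^{-2N}(-v)^{(\lambda,2\rho)}/\Delta_\lambda.$$
Let $Z_\odot=\psi(1)$ for the contracted tensor of the digon.

**Theorem 5.4.** *The series $Z$ and $Z_\odot$ are null, and*

$$\sum_{\phi\in\Gamma_0}[Z,Z]_\phi\,z^\phi=\sum_\lambda\theta_\lambda^{\,2g-2+n}\prod_p\chi_\lambda(z_p),\tag{5.3}$$
$$\sum_{\mu\in R}[Z_\odot,Z_\odot]_{\kappa_p(\mu)}\,z^\mu=\sum_\lambda\theta_\lambda\,\langle\Omega_0,\Omega_0\rangle_\lambda\,\chi_\lambda(z).\tag{5.4}$$

*Proof.* Fix an isomorphism $M_\lambda\cong V_\lambda\otimes V_\lambda$ for an oriented edge, and orient the sides of each triangle along its boundary. Let $\beta$ be a nonzero symmetric form on $V_\lambda$ satisfying (4.1). It is definite on each weight space.

By Schur's lemma, $\mathcal D_\lambda$ is a scalar $t_\lambda$ times the product of $\beta$ over the three corners. Likewise, the pairing of two glued sides is $n_\lambda\,\beta\otimes\beta$. Hence a contraction of the forms $\mathcal D_\lambda$ produces a factor $t_\lambda$ for each triangle, $n_\lambda^{-1}$ for each glued edge, and $\dim V_\lambda[\mu_p]$ for each puncture.

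Apply this to the digon, with $\Omega_\mu$ on its two outer sides. The result is
$$t_\lambda^2n_\lambda^{-3}\,\langle\Omega_\mu,\Omega_\mu\rangle_\lambda\,\dim V_\lambda[\mu_p].$$
By (5.2), it is also the trace of $(q)_\infty^{-2N}T^2\otimes1$ on $V_\lambda[\mu]\otimes V_\lambda[\mu_p]$. Taking $\mu=\lambda$ and using (4.2) and (U3), we find
$$t_\lambda^2n_\lambda^{-3}=\theta_\lambda.$$

The vector in $M_\lambda^{\otimes3}$ that represents $\mathcal D_\lambda$ has valuation $\frac12\operatorname{val}\theta_\lambda=(\lambda,\rho)$, which tends to infinity. So $\mathcal D$ is represented by an element of the completed tensor cube of $\mathcal H=\widehat M$. In particular, its components in the decomposition by degrees tend to zero.

Let $\psi_d\in\mathbf f^{\otimes3}$ represent the coefficient of $X_d$ in $\psi$. At weights zero, these components are the sums $\sum_d\psi_d\otimes\psi_d$, over the $d$ with given frozen coordinates. By positivity, such a sum has valuation $2\min\operatorname{val}\psi_d$. Together with Lemma 5.1, this shows that $\psi_d\to0$. Hence $Z$ and $Z_\odot$ are null.

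Contraction is continuous, so the contraction of the forms $\mathcal D$ can be computed in either orthogonal decomposition. By degrees it gives $[Z,Z]_\phi$. By $\lambda$ it gives the product described above. Since $\Sigma$ has $2(2g-2+n)$ triangles and $3(2g-2+n)$ edges, we obtain (5.3). The digon with $\mu=0$ gives (5.4). □

## 6. Punctures and the Donaldson–Thomas Series

In this section we find the correction factor at a puncture, using the Weyl symmetry of (5.4), and then prove the main results.

### 6.1. The punctured digon

Write $z^\mu=X_{\kappa_p(\mu)}$ and $z_i=z^{\alpha_i}$. These monomials are central.

**Proposition 6.1.** *On the digon, $Z_\odot=S\cdot\prod_{\alpha>0}(qz^\alpha)_\infty$.*

*Proof.* Put $G=Z_\odot S^{-1}$. We proceed in three steps.

*Step 1: $G$ is a power series in the $z_i$.* The corner equations give $W_fZ_\odot=Z_\odot W_f^*$. By (2.3), $G$ commutes with every $W_f$.

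Order monomials first by their total degree on the two edges at $p$, and then by a generic positive linear function. Suppose $G$ has terms outside $\kappa_p(R)$, and let $X_d$ be the lowest one. It commutes with the lowest term of every polynomial in the $W_f$.

For homogeneous $x\in\mathbf f$ on an outer side, the lowest term of $\Pi(x)$ is that of $\varphi(x)$, computed in the adjacent triangle. Its exponent lies in the rank $N$ lattice spanned by that side and the interior of that triangle. Since $\varphi$ is injective and $\mathbf f$ has growth of degree $N$, these exponents span a sublattice of full rank.

Thus $d$ is orthogonal to all outer vertices, and to the interior vertices of both triangles. Use coordinates with $A=p$. Orthogonality to the vertices $(m,t)$ makes $d$ constant on row $m-1$. Inductively, orthogonality to the interior of row $i$ makes $d$ constant on row $i-1$. So $d\in\kappa_p(R)$, a contradiction.

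*Step 2: if $\log G=\sum g_\nu z^\nu$, then $g_{s_i\nu}=g_\nu$ for $\nu\notin\mathbb Z\alpha_i$.* Perform the first half of the move (W) for $s_i$. Before each mutation, $\kappa_p(\alpha_i)$ is the sum of the unmutated vertices of the cycle, and there are at least two of them. So only finitely many terms of $G$ contribute to each line, and $Z_\odot=SG$ can be mutated.

It becomes $Y=S'G$, where $S'$ is the DT series of the quiver with the automorphism $\tau$. By Lemma 2.2, $Y$ is null and satisfies (5.4). The right side of (5.4) is Weyl invariant and $\equiv1$. In particular $\sum Y_d^2\equiv1$, so $Y\equiv1$.

In this quiver, $\kappa_p(\alpha_i)$ is a difference of two vertices. Hence $S'$ has finite support on every coset of $\mathbb Z\kappa_p(\alpha_i)$.

Let $\mathcal A$ be the ring of power series in the $z_j$, $j\ne i$, whose coefficients are null series in $z_i^{\pm1}$. Let $S'_0$ and $Y_0$ be the parts of $S'$ and $Y$ supported on $\kappa_p(R)$. Both are units of $\mathcal A$, and $S_0'$ is $s_i$-invariant. Therefore $G=Y_0/S_0'$ is a unit of $\mathcal A$, and
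$$H:=s_i(G)/G=s_i(Y_0)/Y_0$$
is a null series with $H\equiv1$.

We have $\tau Y=YH$. Comparing (5.4) for $Y$ and for $\tau Y$ gives $H(z)H(z^{-1})=1$. So the support of $\log H$ is symmetric under negation. It also has nonnegative degree in each $z_j$ with $j\ne i$. Hence $\log H=s_i\log G-\log G$ involves only $z_i$, as claimed.

*Step 3: the first row.* The coefficients $g_\nu$ vanish outside $R_+$. If $g_\nu\ne0$, apply simple reflections that lower the height of $\nu$. By Step 2, we must reach a multiple of a simple root. Step 2 also gives $g_{k\alpha_i}=g_{k(\alpha_i+\alpha_{i+1})}=g_{k\alpha_{i+1}}$. Thus $G=\prod_{\alpha>0}G_1(z^\alpha)$ for a single series $G_1$.

The first row consists of two vertices with no arrows between them. Call their monomials $x$ and $y$. By (D2), $S$ restricts there to $\mathbb E(x)\mathbb E(y)$. By (3.2) and the $q$-binomial theorem, $Z_\odot$ restricts to
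$$\sum_{j,k}\frac{(-v)^{j+k}q^{jk}}{(q)_j(q)_k}x^jy^k=\mathbb E(x)\,\mathbb E(y)\,(qxy)_\infty.$$
So $G_1(z)=(qz)_\infty$. □

### 6.2. Proof of Theorem A

Put $G_p=\prod_{\alpha>0}(qX_{\kappa_p(\alpha)})_\infty$ and $Y=Z\prod_pG_p^{-1}$. We verify the hypotheses of Lemma 2.3.

First we choose the reddening sequence. Every puncture $p$ is the centre of a digon in some triangulation. For $(g,n)=(0,3)$, the triangulation by two triangles has this property. Otherwise, triangulate $\Sigma$ with $p$ filled in, and replace one edge by a digon.

By Theorem 2.6, there is therefore a reddening sequence made of moves (F), (I) and (W). Since $m\ge3$ and $s_{m-1}=*\,s_1\,*$, we may use (W) only for $i\le m-2$.

Next, no mutated vertex is ever adjacent to two frozen vertices of its piece that are identified in $\Sigma$:

* For (I), the three sides of a triangle are distinct edges.
* For (W), the rows $i\le m-2$ are never adjacent to the outer sides.
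* For (F), identified sides must be opposite, as neither triangulation has a self-folded triangle. A mutated vertex with neighbours on two opposite sides has $u=0$, which forces $m=2$.

Consequently, mutating the piece and then gluing gives the mutation of the quiver of $\Sigma$, with the same basis.

Consider one move. The tensor of its piece satisfies $\psi(1)=S$, provided that in case (W) we absorb the factor $G_p^{-1}$, using Proposition 6.1. For fixed coordinates outside the mutable part of the piece, $Y$ is a finite linear combination of values $\psi(x)$ times monomials in the $K_f$.

By Proposition 3.6, $Y$ can be mutated along the move, and it stays supported on the positive cone. The same proposition shows that the contracted tensors and the vectors $\kappa_p(\alpha_i)$ in the remaining factors become those of the final triangulation. For (I), performed in all triangles, the indices change by $i\mapsto i^*$. This preserves the pairing on each edge and each $G_p$.

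So every move takes $Y$ to the series defined by the same formula for the new triangulation. Lemma 2.3 gives $Y=S$. □

### 6.3. Proof of Theorem B

The series $G_p^{-1}$ are central and null. By Theorems A and 5.4, $S$ is null, so $\mathcal I(Q)$ converges. Its invariance under mutations follows from Lemma 2.2. By (5.3),
$$\operatorname{Tr}(S\bar S)=\sum_\lambda\theta_\lambda^{\,2g-2+n}\prod_p\frac{\chi_\lambda(z_p)}{\prod_\alpha(qz_p^\alpha)_\infty}.$$

The quiver $Q$ has $(2g-2+n)(2N+m-1)$ vertices. By Lemma 2.5, $\Gamma_0$ has rank $n(m-1)$. Multiplying by $(q)_\infty^{\operatorname{rk}\Gamma/\Gamma_0}$ thus replaces $\theta_\lambda$ by $(q)_\infty^{m-1}(-v)^{(\lambda,2\rho)}/\Delta_\lambda$, and divides by $(q)_\infty^{m-1}$ at each puncture. This is the stated formula. Corollary 1.1 is the case $(g,n)=(0,3)$. □

## References

[AG] F. Ambrosino and D. Gaiotto. Renormalization group flow in Schur quantization. Preprint, 2025.

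[Be] A. Berenstein. Group-like elements in quantum groups, and Feigin's conjecture. arXiv:q-alg/9605016.

[CGS] C. Córdova, D. Gaiotto and S.-H. Shao. Infrared computations of defect Schur indices. *JHEP* 11 (2016), 106.

[CKM] S. Cautis, J. Kamnitzer and S. Morrison. Webs and quantum skew Howe duality. *Math. Ann.* 360 (2014).

[CLSW] R. Casals, I. Le, M. Sherman-Bennett and D. Weng. Demazure weaves for reduced plabic graphs. arXiv:2308.06184.

[CNV] S. Cecotti, A. Neitzke and C. Vafa. R-twisting and 4d/2d correspondences. arXiv:1006.3435.

[CS] C. Córdova and S.-H. Shao. Schur indices, BPS particles, and Argyres–Douglas theories. *JHEP* 01 (2016), 040.

[CSVY] S. Cecotti, J. Song, C. Vafa and W. Yan. Superconformal index, BPS monodromy and chiral algebras. arXiv:1511.01516.

[DM] B. Davison and T. Mandel. Strong positivity for quantum theta bases of quantum cluster algebras. *Invent. Math.* 226 (2021).

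[FG] V. Fock and A. Goncharov. Moduli spaces of local systems and higher Teichmüller theory. *Publ. Math. IHÉS* 103 (2006).

[Ga] D. Gaiotto. $N=2$ dualities. arXiv:0904.2715.

[GHKK] M. Gross, P. Hacking, S. Keel and M. Kontsevich. Canonical bases for cluster algebras. *J. Amer. Math. Soc.* 31 (2018).

[GMN] D. Gaiotto, G. Moore and A. Neitzke. Spectral networks and snakes. *Ann. Henri Poincaré* 15 (2014).

[GRRY] A. Gadde, L. Rastelli, S. Razamat and W. Yan. The 4d superconformal index from $q$-deformed 2d Yang–Mills. *Phys. Rev. Lett.* 106 (2011).

[GS1] A. Goncharov and L. Shen. Donaldson–Thomas transformations of moduli spaces of $G$-local systems. *Adv. Math.* 327 (2018).

[GS2] A. Goncharov and L. Shen. Quantum geometry of moduli spaces of local systems and representation theory. arXiv:1904.10491.

[GT] D. Gaiotto and J. Teschner. Schur quantization and complex Chern–Simons theory. Preprint, 2024.

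[HL] K. Habiro and T. Lê. Unified quantum invariants for integral homology spheres associated with simple Lie algebras. *Geom. Topol.* 20 (2016).

[Ka1] M. Kashiwara. On crystal bases of the $q$-analogue of universal enveloping algebras. *Duke Math. J.* 63 (1991).

[Ka2] M. Kashiwara. Crystal bases of modified quantized enveloping algebra. *Duke Math. J.* 73 (1994).

[Ke] B. Keller. Quiver mutation and combinatorial DT-invariants. arXiv:1709.03143.

[KMR] S. Kanade, A. Milas and M. Russell. On certain identities involving Nahm-type sums with double poles. arXiv:2109.01909.

[KR] A. N. Kirillov and N. Reshetikhin. $q$-Weyl group and a multiplicative formula for universal $R$-matrices. *Comm. Math. Phys.* 134 (1990).

[KS] M. Kontsevich and Y. Soibelman. Stability structures, motivic Donaldson–Thomas invariants and cluster transformations. arXiv:0811.2435.

[Lu] G. Lusztig. *Introduction to Quantum Groups.* Birkhäuser, 1993.

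[Mu] G. Muller. The existence of a maximal green sequence is not invariant under quiver mutation. *Electron. J. Combin.* 23 (2016).

[SS] G. Schrader and A. Shapiro. A cluster realization of $U_q(\mathfrak{sl}_n)$ from quantum character varieties. *Invent. Math.* 216 (2019).

[SW] L. Shen and D. Weng. Cluster structures on double Bott–Samelson cells. *Forum Math. Sigma* 9 (2021).

[WYY] Y.-N. Wang, W. Yan and P. Yang. Higgs branch and VOA of 4d $\mathcal N=2$ SCFTs from IIB. arXiv:2603.01742.
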